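\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\aabs}[1]{\| #1 \|}
\newcommand{\vgrad}{\nabla^{\mathrm v}}

\title[Null X-ray transforms on products]{Null X-ray transforms on products by comparison of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ilmavirta's theorem that integrals over null geodesics determine a function, and a one-form up to gauge, on a pseudo-Riemannian product of two non-positively curved manifolds.
The Pestov identity for the null geodesic flow is replaced by Fubini's theorem and a comparison of the lengths of two curves.
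The proof works for all simple factors, with no condition on curvature or support.
A separate argument covers non-positively curved factors with trapped geodesics, which the original proof does not treat.
\end{abstract}

\maketitle

\section{Introduction}

We ask what the integrals over null geodesics reveal about a function or a one-form on a product $M=M_1\times M_2$ with the metric $c(g_1-g_2)$.
Here $(M_i,g_i)$ are compact Riemannian manifolds of dimension at least two, and~$c$ is a smooth positive function.
The factors are always connected and have non-empty boundary.

The main theorem of Ilmavirta's paper~\cite[Theorem~1]{I} answers this for factors with non-positive sectional curvature and strictly convex boundary, and for data vanishing near the edges of~$M$.
A function with vanishing integrals is zero, and a one-form with vanishing integrals is~$\der h$ with $h|_{\partial M}=0$.
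The proof solves a transport equation on the bundle of null directions and applies a Pestov identity derived for that bundle.
Our purpose is to give a simpler proof.

\subsection{Methods and results}

Theorem~\ref{thm:simple} gives both conclusions whenever the factors are simple.
The proof has two steps.
\begin{itemize}
\item
The product of a geodesic of~$M_1$ and a geodesic of~$M_2$ is a rectangle ruled by null geodesics.
Integrating over it reduces the problem to one factor at a time.
\item
On one factor, we add a small multiple of the unknown to the length functional.
The old geodesics keep their lengths and the new geodesics are minimizing.
This forces a sign on the integral of the unknown over each new geodesic, and averaging finishes the proof.
\end{itemize}
There is no transport equation, commutator formula or energy identity, and no injectivity or rigidity theorem is quoted.

The proof in~\cite{I} takes the flight times to be finite and uses that the factors are simple, so theorem~\ref{thm:simple} contains the result proved there.
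The statement in~\cite{I}, however, does not explicitly exclude trapped geodesics.
Theorem~\ref{thm:trapped} covers this wider reading as well, with the help of the standard Riemannian Pestov identity.
It plays no part in the proof of theorem~\ref{thm:simple}.

\subsection{Related results}

The only earlier proof of the product theorem known to us is the original one, which is also the method described in the survey~\cite{IM}.
For the flat case, see also~\cite{AS}.

Salo~\cite{S} used the same rectangles for the X-ray transform on Riemannian products, where lines of every slope are available.
On static and stationary Lorentzian manifolds, Feizmohammadi, Ilmavirta, Kian and Oksanen~\cite{FIKO,FIO} reduced the light ray transform to a spatial ray transform by induction on moments in time.
Our reduction is of the same kind.
With two simple factors only the moments of order zero and one are needed, while in section~\ref{sec:trapped} we borrow the whole induction.

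The statement needed on one factor, lemma~\ref{lma:factor}, is classical.
It goes back to Mukhometov~\cite{M1,M2} for functions and to Anikonov and Romanov~\cite{AR} for one-forms.
The idea of proving it for functions by multiplying lengths by $1\pm\eps f$ is due to Ivanov~\cite[Section~4]{Iv}, who combined it with his theorem on local monotonicity of volume.
We avoid that theorem, and include one-forms, by averaging over the perturbed geodesics.
This averaging comes from Croke's proof of boundary rigidity in a conformal class~\cite{C} and its magnetic version in~\cite{DPSU}.

\section{The null X-ray transform on products of simple manifolds}
\label{sec:simple}

A compact connected Riemannian manifold is simple if its boundary is strictly convex, its maximal geodesics have finite length, and it has no conjugate points.
The last condition is automatic in non-positive curvature.
A simple manifold is diffeomorphic to a ball, and any two of its points are joined by exactly one geodesic, which is the unique shortest curve between them~\cite[Section~3.8]{PSU:book}.

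\begin{theorem}
\label{thm:simple}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be simple manifolds of dimension at least two.
Give $M=M_1\times M_2$ the metric $c(g_1-g_2)$ with $0<c\in C^\infty(M)$.
\begin{enumerate}
\item
A smooth function on~$M$ with zero integral over every maximal null geodesic vanishes identically.
\item
A smooth one-form on~$M$ with zero integral over every maximal null geodesic equals~$\der h$ for some $h\in C^\infty(M)$ with $h|_{\partial M}=0$.
\end{enumerate}
\end{theorem}

\subsection{Perturbed lengths}

Let $(N,g)$ be a simple manifold of dimension $n\geq2$, and let~$f$ and~$\alpha$ be a smooth real function and one-form on~$N$.
For a curve~$\sigma$ we write $L(\sigma)$ for its length and
\[
I(\sigma)=\int_\sigma f\,\der s+\int_\sigma\alpha,
\]
where~$s$ is arc length.
For small~$\abs{\eps}$ the functional $L+\eps I$ is the length in the Finsler metric $(1+\eps f)\abs{v}+\eps\alpha(v)$.
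We call the geodesics of this metric $\eps$-geodesics.

We need two standard facts about them, and we include the proofs.
The first is that simplicity survives small perturbations (cf.~\cite{DPSU,Iv}).

\begin{lemma}
\label{lma:open}
If~$\abs{\eps}$ is small, then~$\partial N$ is strictly convex for $\eps$-geodesics, and every maximal $\eps$-geodesic has finite length and minimizes $L+\eps I$ among curves in~$N$ with the same initial and final point.
\end{lemma}

\begin{proof}
Extend $g$, $f$ and~$\alpha$ to a closed manifold containing~$N$.
Parametrized by $g$-length, the $\eps$-geodesics solve an ODE that depends smoothly on~$\eps$.
By compactness, strict convexity and a uniform bound on exit times persist for small~$\abs{\eps}$.

Any two points of~$N$ are joined by a minimizer of $L+\eps I$ in~$N$.
It is an $\eps$-geodesic, since short $\eps$-geodesics are unique minimizers and, by strict convexity, stay in~$N$ when their endpoints do.
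It remains to show that no other $\eps$-geodesic in~$N$ joins the same points.

Let $\exp^\eps_xw$ be the point at length~$\abs{w}$ along the $\eps$-geodesic from~$x$ in the direction~$w$.
Near $w=0$ it has the coordinate form $x+w+\abs{w}^2r(\eps,x,w/\abs{w},\abs{w})$ with~$r$ smooth, so it is~$C^1$ in $(\eps,x,w)$.
Suppose uniqueness fails along a sequence $\eps_j\to0$, for the bounded vectors $w_j\neq w_j'$ at~$x_j$.
Pass to a convergent subsequence.
By uniqueness of $g$-geodesics, $(x_j,w_j)$ and $(x_j,w_j')$ have the same limit $(x_0,w_0)$.
But~$g$ has no conjugate points, so $(\eps,x,w)\mapsto(\eps,x,\exp_x^\eps w)$ is injective near $(0,x_0,w_0)$ by the inverse function theorem.
This is a contradiction.
\end{proof}

The second fact is Santal\'o's formula.
Put $g_\eps=(1+\eps f)^2g$.
By the first variation formula, the $\eps$-geodesics of unit $g_\eps$-speed solve
\begin{equation}
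\label{eq:ode}
\nabla^{g_\eps}_{\dot\sigma}\dot\sigma=\eps Y\dot\sigma,
\qquad\text{where }
g_\eps(Yv,w)=\der\alpha(w,v).
\end{equation}
As~$Y$ is skew, the generator of this flow on the unit sphere bundle of~$g_\eps$ is the geodesic vector field plus an infinitesimal rotation of each fiber.
The flow therefore preserves the Liouville measure.
By lemma~\ref{lma:open} every orbit starts at the boundary.
We can thus integrate over the bundle by integrating first along each maximal orbit~$\sigma$ and then against the incoming flux~$\mu_\eps$, which is a positive density on the strictly inward unit vectors at~$\partial N$.

Apply this to the function $f/(1+\eps f)+\alpha(v)$.
Its integral along~$\sigma$ is~$I(\sigma)$, the term~$\alpha(v)$ is odd in~$v$, and $\der V_{g_\eps}=(1+\eps f)^n\der V_g$.
Hence
\begin{equation}
\label{eq:santalo}
\int I(\sigma)\,\der\mu_\eps(\sigma)
=
\abs{S^{n-1}}\int_N f(1+\eps f)^{n-1}\,\der V_g.
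\end{equation}

\subsection{Comparison of lengths}

\begin{lemma}
\label{lma:factor}
If $I(\gamma)=0$ for every maximal geodesic~$\gamma$ of $(N,g)$, then $f=0$ and $\alpha=\der h$ for some $h\in C^\infty(N)$ with $h|_{\partial N}=0$.
\end{lemma}

\begin{proof}
Fix a small $\eps\neq0$.
Let~$\sigma$ be a maximal $\eps$-geodesic and~$\gamma$ the $g$-geodesic with the same endpoints.
These lie on~$\partial N$, so $I(\gamma)=0$.
Since~$\sigma$ minimizes $L+\eps I$ and~$\gamma$ minimizes~$L$,
\begin{equation}
\label{eq:compare}
L(\sigma)+\eps I(\sigma)\leq L(\gamma)\leq L(\sigma).
\end{equation}
Thus $\eps I(\sigma)\leq0$, and~\eqref{eq:santalo} gives $\int_N\eps f(1+\eps f)^{n-1}\der V_g\leq0$.
Adding the same inequality for~$-\eps$, we get
\[
\int_N\eps f\left[(1+\eps f)^{n-1}-(1-\eps f)^{n-1}\right]\der V_g\leq0.
\]
As $n\geq2$, the integrand is positive wherever $f\neq0$.
Therefore $f=0$.

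Now~\eqref{eq:santalo} says that the continuous function $\eps I(\sigma)\leq0$ has integral zero, so it vanishes.
By~\eqref{eq:compare} we have $L(\sigma)=L(\gamma)$, so every $\eps$-geodesic is a $g$-geodesic.
Since $g_\eps=g$, equation~\eqref{eq:ode} gives $\der\alpha=0$, and so $\alpha=\der h$ on the ball~$N$.
Any two boundary points are joined by a geodesic~$\gamma$ with $\int_\gamma\der h=0$.
Thus~$h$ is constant on~$\partial N$, and we subtract the constant.
\end{proof}

\subsection{Proof of theorem~\ref{thm:simple}}

The factor~$c$ only reparametrizes null geodesics.
This multiplies a function by a smooth positive weight and leaves integrals of one-forms unchanged, so we take $c=1$.

Let $\gamma_1\colon[0,a]\to M_1$ and $\gamma_2\colon[0,b]\to M_2$ be maximal unit speed geodesics.
We map the rectangle $Q=[0,a]\times[0,b]$ into~$M$ by $(s,t)\mapsto(\gamma_1(s),\gamma_2(t))$, and use this map to regard functions on~$M$ as functions on~$Q$.
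Each segment $Q\cap\{s-t=\text{constant}\}$ becomes a maximal null geodesic.
If a continuous function~$G$ has zero integral over all these segments, Fubini's theorem gives
\begin{equation}
\label{eq:fubini}
\iint_QG\,\der s\,\der t=0
\qquad\text{and}\qquad
\iint_Q(s-t)G\,\der s\,\der t=0.
\end{equation}

(1)
By~\eqref{eq:fubini} it is enough to show that for $\phi\in C^\infty(M)$
\begin{equation}
\label{eq:rectangles}
\iint_Q\phi\,\der s\,\der t=0\text{ for all }\gamma_1,\gamma_2
\quad\Longrightarrow\quad
\phi=0.
\end{equation}
For fixed~$\gamma_1$, lemma~\ref{lma:factor} on~$M_2$ shows that $\int_0^a\phi(\gamma_1(s),x_2)\,\der s=0$ for all~$x_2$.
For fixed~$x_2$, lemma~\ref{lma:factor} on~$M_1$ then shows that $\phi(\cdot,x_2)=0$.

(2)
Write the one-form as $\alpha=\alpha_1+\alpha_2$, where~$\alpha_i$ acts on vectors tangent to~$M_i$, and split $\der=\der_1+\der_2$ in the same way.
Then~\eqref{eq:fubini} holds for $G=\alpha_1(\dot\gamma_1(s))+\alpha_2(\dot\gamma_2(t))$.

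Fix~$\gamma_1$ and define a function and a one-form on~$M_2$ by
\[
p(x_2)=\int_{\gamma_1\times\{x_2\}}\alpha_1
\qquad\text{and}\qquad
\beta|_{x_2}=\int_0^a\alpha_2|_{(\gamma_1(s),x_2)}\,\der s.
\]
The first identity in~\eqref{eq:fubini} says that $p+\beta$ integrates to zero over every~$\gamma_2$, so $p=0$ by lemma~\ref{lma:factor}.
As~$\gamma_1$ was arbitrary, lemma~\ref{lma:factor} on each $M_1\times\{x_2\}$ gives $\alpha_1=\der_1h_1$ with $h_1=0$ on $\partial M_1\times M_2$.
The function~$h_1$ is smooth on~$M$, being the integral of~$\alpha_1$ along any path in the first variable from a fixed point of~$\partial M_1$.
By symmetry $\alpha_2=\der_2h_2$ with~$h_2$ smooth and $h_2=0$ on $M_1\times\partial M_2$.

The second identity in~\eqref{eq:fubini} and an integration by parts now give
\[
0
=
\iint_Q(s-t)(\partial_sh_1+\partial_th_2)\,\der s\,\der t
=
\iint_Q(h_2-h_1)\,\der s\,\der t.
\]
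By~\eqref{eq:rectangles} we have $h_1=h_2$.
This function vanishes on all of~$\partial M$, and its differential is~$\alpha$.
\qed

\subsection{Remarks}

The support condition in~\cite{I} serves to make the solution of the transport equation smooth, and the curvature condition gives a sign to the terms of the Pestov identity.
Neither object appears above, which is why both conditions disappear.

The assumption on dimensions is visible in the exponent $n-1$ in~\eqref{eq:santalo}.
Lemma~\ref{lma:factor} is false on an interval.

\section{Factors with trapped geodesics}
\label{sec:trapped}

This supplement concerns the case that the wording of \cite[Theorem~1]{I} allows but its proof leaves out.
The edges are described in~\cite{I} as the non-smooth part of the boundary, which is the corner $\partial M_1\times\partial M_2$, although the formula defining them gives all of~$\partial M$.
We impose the weaker of the two support conditions, and we use no geodesics of infinite length.

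\begin{theorem}
\label{thm:trapped}
Let the compact manifolds~$M_1$ and~$M_2$ have dimension at least two, non-positive sectional curvature and strictly convex boundary.
The conclusions of theorem~\ref{thm:simple} hold for smooth functions and one-forms that vanish near $\partial M_1\times\partial M_2$ and have zero integral over every null geodesic joining boundary points.
\end{theorem}

Let~$X_i$ be the geodesic vector field on the unit sphere bundle~$SM_i$, and let $n=\dim M_1$.
We use the Riemannian Pestov identity~\cite[Proposition~2.2]{PSU:beurling}: if $U\in C^\infty(SM_1)$ vanishes over~$\partial M_1$, then in $L^2(SM_1)$
\begin{equation}
\label{eq:pestov}
\aabs{\vgrad X_1U}^2
=
\aabs{X_1\vgrad U}^2-(R\vgrad U,\vgrad U)+(n-1)\aabs{X_1U}^2.
\end{equation}
Here~$\vgrad$ is the gradient along the fibers, $X_1$ acts on vector fields by covariant differentiation, and $Rw=R(w,v)v$ is the curvature operator.

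\begin{proof}[Proof of theorem~\ref{thm:trapped}]
Take $c=1$, and regard the given function or one-form as a function~$F$ on $SM_1\times SM_2$.

\emph{Finite geodesics are dense.}
Let $\Gamma_i\subset SM_i$ be the open set of vectors whose geodesics exit in both time directions.
It is dense in each fiber.
To see this, it suffices to show that the open set of directions at~$x$ that exit in forward time is dense.
Otherwise~$\exp_x$ maps an open cone into the interior of~$M_i$.
By non-positive curvature it is a local diffeomorphism there and does not decrease lengths.
The cone contains a closed ball of radius greater than the diameter of~$M_i$.
A shortest path from the image of the center to~$\partial M_i$ then lifts to this ball, a contradiction.

\emph{A smooth primitive.}
On $(SM_1\times\Gamma_2)\cup(\Gamma_1\times SM_2)$ the orbits of $X=X_1+X_2$ are finite.
Let~$u(z)$ be the integral of~$F$ from the start of the orbit to~$z$.
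Then $Xu=F$, and $u=0$ over~$\partial M$.
To check smoothness, extend the metrics and~$F$ past the boundary, keeping $F=0$ near the corner.
If the orbit of~$z$ starts transversally away from the corner, the starting time is smooth near~$z$.
If it starts at the corner, the starting time is continuous by strict convexity, and we may locally replace it by a constant without changing~$u$.

In the remaining case~$z$ is itself tangent to the boundary away from the corner, and we use the usual fold argument (cf.~\cite{PU}).
Strict convexity and the Morse lemma with parameters give coordinates $(y,r)=(y_1,y',r)$ near~$z$ in which the orbits are the lines $y=\text{constant}$ and the bundle is $\{r^2\leq y_1\}$.
Let~$w$ be a smooth local solution of $Xw=F$.
By hypothesis $w(r^2,y',r)$ is even in~$r$, so by Whitney's theorem~\cite{W} it equals $\psi(r^2,y')$ with~$\psi$ smooth.
Then $u=w-\psi(y)$ is smooth.

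\emph{One factor.}
Suppose $U\in C^\infty(SM_1)$ vanishes over~$\partial M_1$ and $X_1U=p+\beta$ for a function~$p$ and a one-form~$\beta$ on~$M_1$.
Linear functions on~$S^{n-1}$ have mean zero and Laplace eigenvalue $n-1$, so
\[
\aabs{\vgrad X_1U}^2=(n-1)\aabs{\beta}^2\leq(n-1)\aabs{X_1U}^2.
\]
Since $R\leq0$, identity~\eqref{eq:pestov} gives $X_1\vgrad U=0$.
The field~$\vgrad U$ vanishes over the boundary, hence on~$\Gamma_1$, hence everywhere.
The fibers are connected, so~$U$ is a function on~$M_1$.

\emph{Moments.}
For a maximal unit speed geodesic $\gamma_2\colon[0,b]\to M_2$ and $k\geq0$, define $U_k=\int_0^bt^ku(\cdot,\dot\gamma_2(t))\,\der t$ on~$SM_1$, and put $U_{-1}=0$.
Integration by parts gives
\[
X_1U_k=kU_{k-1}+\int_0^bt^kF(\cdot,\dot\gamma_2(t))\,\der t.
\]
The integral is the sum of a function and a one-form on~$M_1$.
By induction and the previous step, every~$U_k$ is a function on~$M_1$.
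Polynomials are dense in $C([0,b])$, so on $SM_1\times\Gamma_2$ the function~$u$ does not depend on the first direction.

The same holds with the factors exchanged.
On $\Gamma_1\times\Gamma_2$ we therefore have $u=h(x_1,x_2)$.
This set is open and projects onto~$M$, so $h\in C^\infty(M)$ and $h|_{\partial M}=0$.
It is also dense, so $F(x,v)=\der h(v)$ on all of $SM_1\times SM_2$.
These vectors span each~$T_xM$, which proves the claim for one-forms.
If~$F$ comes from a function, it is both even and odd in~$v$, and hence zero.
\end{proof}

\end{document}
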